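\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\Br}{\mathbf{\Sigma}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\HFKm}{\operatorname{HFK}^-}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\mindeg}{\operatorname{mindeg}}
\newcommand{\maxdeg}{\operatorname{maxdeg}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The Jones polynomial and quasi-alternating knots]
{The Jones polynomial, Goeritz matrices, and quasi-alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greene and Watson that infinitely many thin, hyperbolic knots with the same homological invariants fail to be quasi-alternating. For a quasi-alternating link, the extreme degrees of the Jones polynomial, shifted by the signature, bound the number of generators of the first homology of the branched double-cover. This follows from the Kauffman bracket and the Goeritz matrix, and an explicit family of Kanenobu knots violates it.
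\end{abstract}

\maketitle

\section{Introduction.}\label{s: intro}

Ozsv\'ath and Szab\'o introduced the following class of links, and showed that it contains every non-split alternating link \cite{OSz-branch}.

\begin{definition}
The \emph{quasi-alternating} (QA) links are generated from the unknot by one rule: if the resolutions $L_0,L_1$ at some crossing of some diagram of $L$ are QA and $\det(L)=\det(L_0)+\det(L_1)$, then $L$ is QA.
\end{definition}

Call a knot \emph{thin} if its reduced Khovanov and odd-Khovanov homology over $\bZ$ and its knot Floer homology over $\bF_2$ are each free and supported on one diagonal. QA knots are thin; see \cite[Theorems 1 and 2]{MO} and \cite[Proposition 5.2 and the remark after it]{ORS}. Greene found the first counterexample to the converse, the knot $11^n_{50}$ \cite{Greene}. Our aim is a simpler proof of the following result.

\begin{theorem}[Greene--Watson \cite{GW}]\label{thm:main}
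Infinitely many thin, hyperbolic, non-QA knots share the same Khovanov, odd-Khovanov, and knot Floer homology.
\end{theorem}

The original proof uses Kanenobu's knots $K_{p,q}$ with $p+q=3$. It bounds the Heegaard Floer correction terms of the branched double-cover $\Br(L)$ of a QA link by means of definite 4-manifolds, and then shows, through the Casson--Walker invariant and the Turaev torsion, that the bound eventually fails. Marengon extended this method to other determinants \cite{Marengon}.

The shortest alternative we know is due to Qazaqzeh and Chbili \cite{QC}. They replace the non-QA step by the inequality $\deg Q_L<\det(L)$ for the Brandt--Lickorish--Millett polynomial, together with Kanenobu's calculation of $Q_{K_{p,q}}$. This requires a degree estimate at a prescribed crossing, where the skein relation for $Q$ involves a fourth link that the definition of QA does not control. (The induction for that estimate in the arXiv version switches the prescribed crossing, and we do not see why this lowers the induction parameter. We do not use the estimate.) There are also obstructions that use the Jones polynomial alone \cite{QC2,Qazaqzeh}. These rule out $K_{p,q}$ for $|p+q|>6$, but do not provide the thinness of odd-Khovanov homology that Theorem \ref{thm:main} requires.

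Here is the idea of our proof. Let $V_L$ and $\sigma(L)$ denote the Jones polynomial and signature, and put
\[ J_L=t^{3\sigma(L)/2}\,V_L(t),\qquad x=-t. \]
At a QA crossing we have $J_L=x^{-1}J_{L_0}+xJ_{L_1}$. No terms cancel, so each step in the construction of a QA link lowers the least exponent, while it adds at most one generator to $H_1(\Br(L))$. Thus $H_1(\Br(L))$ is cyclic if the least exponent is $-1$. For $K_{p,q}$ with $p+q=3$ the least exponent is $-1$, yet $H_1$ is not cyclic when $p\equiv q\pmod 5$.

That is the whole of the non-QA step, and it applies to every member of our family. It also shortens the rest. Hyperbolicity follows from being non-QA, with no need for the genus or the Alexander polynomial. Thinness is inherited from a single QA knot, in place of the machine calculation for $11^n_{50}$. The arguments that the homological invariants agree are due to Watson, Greene--Watson, and Hedden, and we include them in full.

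Section \ref{s: obstruction} proves the obstruction. Section \ref{s: kanenobu} describes the knots and their homological invariants. Section \ref{s: cover} computes $H_1$ of their branched double-covers and deduces Theorem \ref{thm:main}.

\section{An obstruction.}\label{s: obstruction}

For a prime $\ell$, write $r_\ell(L)=\dim H_1(\Br(L);\bF_\ell)$.

\begin{proposition}\label{prp:qa}
If $L$ is QA, then $J_L$ is a non-zero Laurent polynomial in $x$ with non-negative coefficients, and for every prime $\ell$,
\[ \mindeg J_L\le -r_\ell(L)\quad\text{and}\quad \maxdeg J_L\ge r_\ell(L). \]
\end{proposition}

We use the Kauffman bracket, for which $\langle D\rangle=A\langle D_0\rangle+A^{-1}\langle D_1\rangle$ and $V_L=(-A^3)^{-w(D)}\langle D\rangle$. Here $D_0$ is the $A$-smoothing, $w$ is the writhe, and $t^{1/2}=A^{-2}$. Since $\det(L)=|V_L(-1)|$, at any crossing we have
\begin{equation}\label{e: triangle}
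\det(L)\le\det(L_0)+\det(L_1).
\end{equation}

Checkerboard colour a connected diagram $D$. Its white graph has a vertex for each white region and an edge for each crossing. Give an edge the sign $+1$ if the $A$-smoothing joins the two white corners, and $-1$ otherwise; exchanging the colours reverses all signs. Let $\epsilon(D)$ be the sum of the signs. The \emph{Goeritz matrix} $G$ is the Laplacian of this signed graph with the row and column of one vertex omitted.

\begin{theorem}[Goeritz, Gordon--Litherland; see \cite{GL} and {\cite[Chapter 9]{Lickorish}}]\label{thm:gl}
The matrix $G$ presents $H_1(\Br(L);\bZ)$, so that $\det(L)=|\det G|$. Moreover, for any orientation of $L$,
\[ w(D)+2\sigma(L)=\epsilon(D)-2\sig(G). \]
\end{theorem}

The usual form of the last identity is $\sigma(L)=\sig(-G)-\mu(D)$, and $2\mu(D)=w(D)-\epsilon(D)$ in our conventions. Positive trefoils have signature $-2$. Setting $\nu(D)=\epsilon(D)-2\sig(G)$, we obtain
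\begin{equation}\label{e: J}
J_L=(-A^3)^{-\nu(D)}\langle D\rangle .
\end{equation}
In particular, $J_L$ does not depend on the orientation. The signature calculation in the next proof is that of Manolescu and Ozsv\'ath \cite[Section 2.2]{MO}, who build on work of Murasugi.

\begin{lemma}\label{lem:skein}
Suppose that $\det(L)=\det(L_0)+\det(L_1)$ and that both summands are non-zero. Then
\[ J_L=x^{-1}J_{L_0}+xJ_{L_1}\qquad\text{and}\qquad r_\ell(L)\le r_\ell(L_i)+1\quad(i=0,1). \]
\end{lemma}

\begin{proof}
The diagrams $D,D_0,D_1$ are connected because the determinants are non-zero. Colour $D$ so that the edge $e$ at the crossing is positive. Then $e$ is not a loop, $D_0$ arises by contracting it, and $D_1$ by deleting it. Omit one endpoint of $e$ and list the other first. The three Goeritz matrices are
\[ G=\begin{pmatrix}a+1&v^T\\ v&G_0\end{pmatrix},\qquad G_0,\qquad
G_1=\begin{pmatrix}a&v^T\\ v&G_0\end{pmatrix}. \]
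Put $c=a-v^TG_0^{-1}v$. Completing the square turns $G$ into $(c+1)\oplus G_0$ and $G_1$ into $(c)\oplus G_0$. The hypothesis says that $|c+1|=|c|+1$ and $c\ne0$, so $c>0$. Hence $\sig(G)=\sig(G_1)=\sig(G_0)+1$. Both smoothings lower $\epsilon$ by one, so $\nu(D_0)=\nu(D)+1$ and $\nu(D_1)=\nu(D)-1$. Now \eqref{e: J} gives
\[ J_L=A(-A^3)J_{L_0}+A^{-1}(-A^3)^{-1}J_{L_1}=x^{-1}J_{L_0}+xJ_{L_1}. \]

For the second claim, $r_\ell$ is the nullity of the Goeritz matrix over $\bF_\ell$. The vectors in $\ker G$ with first coordinate zero form a subspace of codimension at most one, and it embeds in both $\ker G_0$ and $\ker G_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:qa}]
The unknot has $J=1$ and $r_\ell=0$. QA links have positive determinant, so Lemma \ref{lem:skein} applies at every step of the construction of $L$. By induction the coefficients are non-negative, so nothing cancels, and
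\[ \mindeg J_L\le\mindeg J_{L_0}-1\le-r_\ell(L_0)-1\le-r_\ell(L). \]
The bound on $\maxdeg J_L$ follows in the same way from $L_1$.
\end{proof}

\section{Kanenobu's knots.}\label{s: kanenobu}

Let $s_1,\dots,s_5$ be the generators of the 6-strand braid group, drawn so that the $A$-smoothing of $s_i$ is a cap and a cup. For $p,q\in\bZ$, define $K_{p,q}$ by closing the braid
\[ s_3^{\,p}\,(s_1s_2^{-1}s_1^2)\,(s_5^{-1}s_4s_5^{-2})\,s_3^{\,q} \]
at the top, and again at the bottom, with planar arcs joining the endpoints $1$ to $6$, $2$ to $3$, and $4$ to $5$. Up to mirror image, these are the knots of \cite{Kanenobu,Watson,GW}. The diagram has three maxima, and its white graph $\Gamma_{p,q}$ appears in Figure \ref{fig:graph}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.5]
\node (c) at (0,0) {$v_0$};
\node (a) at (-1,1) {$v_1$};
\node (b) at (1,1) {$v_2$};
\node (d) at (1,-1) {$v_3$};
\node (e) at (-1,-1) {$v_4$};
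\draw (a)--node[above]{$p$}(b);
\draw (b)--node[right]{$-1$}(d);
\draw (d)--node[below]{$q$}(e);
\draw (e)--node[left]{$1$}(a);
\draw (c)--node[fill=white,inner sep=2pt]{$1$}(a);
\draw (c)--node[fill=white,inner sep=2pt]{$-1$}(b);
\draw (c)--node[fill=white,inner sep=2pt]{$-2$}(d);
\draw (c)--node[fill=white,inner sep=2pt]{$2$}(e);
\end{tikzpicture}
\caption{The graph $\Gamma_{p,q}$. A label $k$ stands for $|k|$ parallel edges with the sign of $k$. The vertex $v_0$ is the unbounded region, $v_1,v_4$ lie between strands $2$ and $3$, and $v_2,v_3$ lie between strands $4$ and $5$.}\label{fig:graph}
\end{figure}

Replace a crossing in either power of $s_3$ by a cap and a cup. The arcs at that end become nested, the two bracketed words slide around them and cancel, and the other $s_3$ crossings untwist. What remains is the 2-component unlink $O$. Thus changing $p$ or $q$ twists a band attached to $O$. As $K_{0,0}=4_1\#4_1$ is a knot, every $K_{p,q}$ is a knot, and it is ribbon. In particular $\sigma(K_{p,q})=0$.

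The smoothing that yields $O$ adds a component, so it is the oriented one. This gives the following description, which we use throughout.
\begin{itemize}
\item[$(*)$] The knot $K_{p+1,q}$ has a positive crossing whose oriented resolution is $O$, whose other resolution is $K_{p,q}$, and whose switch is $K_{p-1,q}$. The two resolved diagrams have equal writhe. The same holds for the second index.
\end{itemize}
The writhes agree because the two orientations differ by reversing one component of $O$, and the linking number is zero.

By $(*)$ and the bracket relation, $V_{K_{p+1,q}}=-t^{1/2}V_O-tV_{K_{p,q}}=1+t-tV_{K_{p,q}}$. So raising $p$ or $q$ by one multiplies $V-1$ by $x$. Starting from $4_1\#4_1$, we recover Kanenobu's formula
\begin{equation}\label{e: jones}
J_{K_{p,q}}=V_{K_{p,q}}=1+x^{p+q}\big((x^{-2}+x^{-1}+1+x+x^2)^2-1\big).
\end{equation}
Setting $x=1$ shows that $\det(K_{p,q})=25$.

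The next lemma is due to Watson \cite{Watson} in the even case and to Greene and Watson \cite{GW} in the odd case.

\begin{lemma}\label{lem:kh}
The integral Khovanov and odd-Khovanov homology of $K_{p,q}$, reduced or unreduced, depend only on $p+q$.
\end{lemma}

\begin{proof}
Let $H$ be one of these theories, with homological grading $i$ and with $j$ recording the exponent of $t$. If $K$ arises from $K^-$ by raising one index by one, then by $(*)$ the skein exact sequence (\cite[Section 2.3]{MO}, \cite[Propositions 1.5 and 1.7]{ORS}) reads
\[ \cdots\to H^{i-1,j-1}(K^-)\to H^{i,j}(K)\to H^{i,j-1/2}(O)\to H^{i,j-1}(K^-)\to\cdots . \]
Here $H(O)$ is free and supported in $i=0$. Let $K$ be either $K_{p,q}$ or $K_{p+1,q-1}$. In both cases $K$ lies one step above $K^-=K_{p,q-1}$ and one step below $K^+=K_{p+1,q}$. The two resulting sequences give
\begin{align*}
H^{i,j}(K)&\cong H^{i-1,j-1}(K^-)\quad(i\ne0,1),\\
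H^{1,j}(K)&\cong H^{2,j+1}(K^+),\\
H^{0,j}(K)&\cong H^{-1,j-1}(K^-)\oplus\bZ^{k_j}.
\end{align*}
The ranks $k_j$ are then determined by the graded Euler characteristic, which is the same for both choices of $K$ by \eqref{e: jones}.
\end{proof}

The corresponding fact in knot Floer homology is an observation of Hedden; see \cite{GW,HW}.

\begin{lemma}\label{lem:hfk}
The group $\HFK(K_{p,q})$ depends only on the parities of $p$ and $q$.
\end{lemma}

\begin{proof}
Let $M_\pm=\HFKm(K_{p\pm1,q})$; the argument for $q$ is identical. These are bigraded $\bF_2[U]$-modules of rank one, and $U$ lowers the Alexander grading by one. Let $T_\pm$ be their torsion submodules. Ribbon knots have $\tau=0$, so $M_\pm/T_\pm$ is free on a generator of bigrading $(0,0)$. By $(*)$ and \cite[Theorem 1.1]{OSz-skein}, there is an exact triangle of $\bF_2[U]$-modules
\[ M_+\overset{g}{\longrightarrow}M_-\longrightarrow F\longrightarrow M_+ . \]
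All three maps preserve the Alexander grading, and $g$ preserves the Maslov grading as well. The module $F$ associated with $O$ is free on two generators of Alexander grading $0$.

The ranks $1,1,2$ force $g$ to have torsion image. Since $F$ is free, this image is all of $T_-$. Therefore $\ker g$ is the cokernel of an injection $M_-/T_-\to F$ between free modules generated in Alexander grading $0$. So $\ker g$ is free on one generator of Alexander grading $0$, and it maps isomorphically onto $M_+/T_+$. It follows that $M_+=\ker g\oplus T_+$ and that $g$ restricts to an isomorphism $T_+\cong T_-$. Hence $M_+\cong M_-$. Finally, $\HFK$ is the sum of the cokernel and the shifted kernel of $U$ on $\HFKm$.
\end{proof}

For thinness, one QA member of the family suffices.

\begin{lemma}\label{lem:base}
The knot $K_{1,2}$ is QA.
\end{lemma}

\begin{proof}
Resolving a crossing contracts or deletes an edge of the white graph. We simplify graphs by the first two Reidemeister moves: discard a loop or a pendant edge, and cancel two edges of opposite sign that bound a bigon or meet at a vertex of degree two. Let $B$ be the link with graph $\Gamma_{1,2}-v_4$. Let $C$ be the link obtained from $\Gamma_{1,2}$ by deleting both edges $v_0v_4$ and contracting an edge $v_3v_4$.

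\begin{enumerate}
\item Resolve $B$ at $v_1v_2$. Deletion gives the figure-eight knot. After contraction, $v_0v_1$ cancels $v_0v_2$, leaving the Hopf link.
\item Resolve $C$ at $v_1v_4$. Deletion gives $B$. After contraction, $v_1v_2$ cancels $v_2v_3$ and $v_0v_1$ cancels one edge $v_0v_3$, leaving the unknot.
\item From $\Gamma_{1,2}$ delete, one at a time, the two edges $v_0v_4$ and then the two edges $v_3v_4$. This ends at $B$. At the last two steps, contraction gives $C$. At the first two steps it gives the unknot: the edges $v_3v_4$ cancel the edges $v_0v_3$, the edge $v_2v_3$ becomes pendant, and then $v_1v_2$ cancels $v_0v_2$, leaving only loops.
\end{enumerate}

By \eqref{e: triangle}, we have $\det(B)\le5+2=7$, then $\det(C)\le7+1=8$, and
\[ 25=\det(K_{1,2})\le1+1+8+8+7=25. \]
So the determinant is additive at every resolution above. The unknot, the Hopf link, and the figure-eight knot are QA, and hence so is $K_{1,2}$.
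\end{proof}

Our examples are the knots
\[ K_n=K_{-10n-1,\,10n+4},\qquad n\ge0. \]
The two indices have the same sum and the same parities as those of $K_{1,2}$, so the last three lemmas give the following.

\begin{proposition}\label{prp:thin}
Every $K_n$ has the Khovanov, odd-Khovanov, and knot Floer homology of the QA knot $K_{1,2}$. In particular, $K_n$ is thin.\qed
\end{proposition}

\section{The branched double-cover.}\label{s: cover}

\subsection{First homology.}
Omitting $v_0$ from Figure \ref{fig:graph} gives the Goeritz matrix
\[ G_{p,q}=\begin{pmatrix}
p+2&-p&0&-1\\
-p&p-2&1&0\\
0&1&q-3&-q\\
-1&0&-q&q+3
\end{pmatrix}. \]
In terms of generators $a_1,\dots,a_4$, the first two rows say that $a_4=(p+2)a_1-pa_2$ and $a_3=pa_1-(p-2)a_2$. With $m=3p+2q$, the other two become
\[ -ma_1+(m-5)a_2=0,\qquad (m+5)a_1-ma_2=0. \]
Since $m\equiv3(p-q)\pmod5$, we conclude that
\begin{equation}\label{e: rank}
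r_5(K_{p,q})=\begin{cases}2&\text{if }p\equiv q\pmod 5,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Conclusion of the argument.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prp:thin}, three things remain.

\emph{No $K_n$ is QA.} We have $\mindeg J_{K_n}=-1$ by \eqref{e: jones} and $r_5(K_n)=2$ by \eqref{e: rank}. This violates Proposition \ref{prp:qa}.

\emph{Every $K_n$ is hyperbolic.} We argue by bridge number, following Riley and Kanenobu \cite{Riley,Kanenobu}. A non-trivial knot is hyperbolic unless it is a torus knot or a satellite \cite{Thurston}. Non-trivial torus knots have non-zero signature, so $K_n$ is not one of them. By Schubert \cite{Schubert}, a satellite of wrapping number $k$ has bridge number at least $2k$, and bridge number minus one is additive under connected sum. Since $K_n$ has bridge number at most three, it can be a satellite only if it is a sum of two 2-bridge knots. Such a sum is alternating, hence QA, and $K_n$ is not QA.

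\emph{The $K_n$ represent infinitely many knots.} Like Kanenobu \cite{Kanenobu2}, we use the polynomial $Q_L(z)$ of \cite{BLM}, though we need not compute it. It satisfies $Q_{L_+}+Q_{L_-}=z(Q_{L_0}+Q_{L_1})$ and $Q_O=2z^{-1}-1$. By $(*)$, the polynomials $R_{p,q}=Q_{K_{p,q}}-1$ obey $R_{p+1,q}+R_{p-1,q}=zR_{p,q}$, and likewise in $q$. Put $z=u+u^{-1}$. Then $R_{p,q}$ is a fixed linear combination of the four monomials $u^{\pm p\pm q}$ over $\bQ(u)$, so
\[ R_{p,3-p}=\alpha+\beta u^{2p}+\gamma u^{-2p} \]
with $\alpha,\beta,\gamma\in\bQ(u)$ independent of $p$. Jones proved that $Q_L\big(\tfrac{\sqrt5-1}{2}\big)^2=5^{r_5(L)}$ \cite{Jones}, so $R_{1,2}\ne R_{-1,4}$ by \eqref{e: rank}. Thus $\beta$ and $\gamma$ are not both zero. A quadratic equation in $u^{2p}$ has at most two solutions, so no knot occurs more than twice among the $K_n$.
\end{proof}

\subsection{Closing remarks.}
The method also handles the knots $K_{-10n,10n+3}$ of \cite{GW}, although their branched double-covers have cyclic first homology. Suppose that $p+q=3$ and that $K_{p,q}$ is QA at some crossing of some diagram. Lemma \ref{lem:skein} and \eqref{e: jones} give $\mindeg J_{L_0}\ge0$. By Proposition \ref{prp:qa}, $r_\ell(L_0)=0$ for all $\ell$, so $\det(L_0)=1$. The Goeritz matrix of that diagram is therefore congruent over $\bZ$ to $(\pm25)\oplus G_0$, with $G_0$ unimodular. Its inverse presents the linking form of $\Br(K_{p,q})$ up to sign, so every self-linking number has the form $\pm k^2/25$ modulo $\bZ$; compare \cite{Lickorish2}. On the other hand, the first diagonal entry of $G_{p,q}^{-1}$ is $(15-9p-q)/25$, and its numerator is $p-q$ modulo $5$. Hence $K_{p,q}$ is non-QA when $p+q=3$ and $p-q\equiv\pm2\pmod5$. This covers $K_{-10n,10n+3}$ for every $n\ge0$. The case $n=0$ recovers Greene's theorem on $11^n_{50}$ without gauge theory.

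Finally, the normalization $J_L$ is implicit in Mullins's formula for the Casson--Walker invariant \cite{Mullins}, which in the conventions of \cite{GW} reads $\lambda(\Br(L))=-J_L'(-1)/6J_L(-1)$, with $t$ as the variable. The original proof uses $J_L$ only through this logarithmic derivative, whereas ours uses its least exponent.

\end{document}
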